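\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\framed}[1]{\par\medskip\noindent
\fbox{\begin{minipage}{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}#1\end{minipage}}\par\medskip}

\title{Exact Matching: Approximation via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Exact Matching} problem of Papadimitriou and Yannakakis asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. El Maalouly proved that if a bipartite graph has one, then a perfect matching with between $0.5k$ and $1.5k$ red edges can be found in deterministic polynomial time.

We give a simpler proof. We list the edges of some perfect matchings that have few red edges, and delete edges from the end of the list until no perfect matching has too many. One application of Hall's theorem shows that this never deletes too much. The argument works unchanged for arbitrary nonnegative weights. It therefore removes the rounding loss from the weighted version of the theorem, and it also gives the $3$-approximation of D\"urr, El Maalouly and Wulf.
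\end{abstract}

\section{Introduction}

Natural problems that are known to lie in \textbf{RP} but resist derandomization are rare, and they serve as test cases for the question whether $\mathbf{P}=\mathbf{RP}$. One of the oldest is due to Papadimitriou and Yannakakis~\cite{PY}.

\framed{\textsc{Exact Matching (EM)}\\
\textbf{Input:} A graph $G$ with red and blue edges, and an integer $k$.\\
\textbf{Task:} Determine whether some perfect matching of $G$ has exactly $k$ red edges.}

Mulmuley, Vazirani and Vazirani~\cite{MVV} solved EM in randomized polynomial time. This paper is about a deterministic relaxation in which the output must be a perfect matching, but its number of red edges only has to be close to $k$.

\subsection{Prior Work.}

\paragraph{Approximation.}
Yuster~\cite{Yuster} showed that $k$ can be met exactly if the matching may leave two vertices uncovered. The first guarantee for perfect matchings is Theorem~1 of El Maalouly~\cite{ElM}, restated as Theorem~\ref{th:main} below. Its proof is a local search. The current matching defines an orientation of the graph and a signed weight function. A version of the Bellman--Ford algorithm with an extra budget coordinate finds a directed cycle of positive weight with at most $k$ positive edges~\cite[Proposition~11]{ElM}. The matching is switched along that cycle and the process repeats. Weighted graphs are then handled by subdividing edges and rounding weights, and the rounding costs $1/\mathrm{poly}(n)$ in both factors~\cite[Corollary~2]{ElM}.

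D\"urr, El Maalouly and Wulf~\cite{DEW} obtained between $k/3$ and $k$ red edges. They use the same local search. When it gets stuck, they force one edge into the matching and minimize the number of red edges. That some forced edge succeeds is shown by a long analysis of intersecting directed cycles.

\paragraph{Exact Algorithms.}
A recent preprint of Du~\cite{Du} announces a deterministic polynomial time algorithm for EM on bipartite graphs. This would imply Theorem~\ref{th:main}, but through a far longer argument based on the structure theory of braces. For general graphs, a preprint of Goel~\cite{Goel} derives deterministic time $2^{n^{o(1)}}$ from recent lower bounds for the permanent. We use none of the results above.

\subsection{Our contribution.}

We give a new proof of the following theorem, in which $R(M)$ is the set of red edges of $M$.

\begin{theorem}[{\cite[Theorem 1]{ElM}}]\label{th:main}
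On every ``Yes'' instance of EM whose graph is bipartite, a perfect matching $M$ with $0.5k\le |R(M)|\le 1.5k$ can be computed in deterministic polynomial time.
\end{theorem}

All that matters in our proof is that the two bounds differ by a factor of $3$, so we present it in the following form.

\begin{theorem}\label{th:window}
Let $G$ be a bipartite graph with nonnegative edge weights $w$, and let $t\ge 0$. If $G$ has a perfect matching of weight in $[t,3t]$, then one can be computed in deterministic polynomial time.
\end{theorem}

The only subroutine is weighted bipartite matching, which~\cite{ElM} also needs for its starting point. The orientation, the signed weights, the budgeted dynamic program and the recovery of a cycle from its table are all gone. In their place is one check of Hall's condition, which occurs only in the analysis.

Two results that previously needed their own arguments now follow by choosing $t$. The first improves \cite[Corollary~2]{ElM} by removing its loss for exponentially large weights.

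\begin{corollary}\label{cor:weights}
Given a bipartite graph with nonnegative weights that has a perfect matching of a given weight $W$, a perfect matching $M$ with $0.5W\le w(M)\le 1.5W$ can be computed in deterministic polynomial time.
\end{corollary}

\begin{corollary}[{\cite[Theorem 1]{DEW}}]\label{cor:onesided}
On bipartite graphs, maximizing $|R(M)|$ over perfect matchings $M$ with $|R(M)|\le k$ has a deterministic polynomial time $3$-approximation.
\end{corollary}

\paragraph{Origin of the Ideas.}
Computing a cheapest perfect matching through each edge is an idea of~\cite{DEW}. Doubling vertices before applying Hall's theorem, and splitting a $2$-regular bipartite multigraph into two perfect matchings, are classical devices (see~\cite{LP}). Our analysis covers one perfect matching by three others. This was suggested by the theorem that edge colorings of a bipartite multigraph can be turned into one another by changing three color classes at a time~\cite{AM} (see also~\cite{YOT}), although we do not use that theorem. What we add is the deletion procedure and its analysis by Lemma~\ref{lem:cover}. We know of no earlier statement of the lemma, but it is elementary enough that it may be folklore.

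\subsection{Organization of the paper.}

Section~\ref{sec:prelim} fixes notation and states the two classical results we rely on. Section~\ref{sec:em} contains all the proofs. Section~\ref{sec:conc} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

We write PM for perfect matching. An edge of a graph is \emph{allowed} if it lies in some PM of that graph. The neighborhood of a vertex set $S$ is $N(S)$, and $H-e$ is the graph $H$ without the edge $e$. All numbers in the input are rational and written in binary, and $w(F)$ is the total weight of an edge set $F$. We use two facts.

\begin{itemize}
\item \emph{Hall's theorem}~\cite{Hall}. A bipartite graph with sides $A$ and $B$ has a PM if and only if $|A|=|B|$ and $|N(S)|\ge|S|$ for all $S\subseteq A$.
\item \emph{Weighted bipartite matching}~\cite{Kuhn,LP}. In deterministic polynomial time one can find a minimum or maximum weight PM of a bipartite graph, or detect that there is no PM. Removing the endpoints of an edge $e$ first gives the same for PMs containing $e$.
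\end{itemize}

\section{Exact Matching}\label{sec:em}

\subsection{Covering by Two Perfect Matchings}

We begin with the lemma that limits the effect of deleting one edge.

\begin{lemma}\label{lem:cover}
Let $H$ be a bipartite graph with sides $A$ and $B$, and let $P$ be a matching of $H$ that misses at most one vertex of $A$. Then every nonempty set $F\subseteq P$ of allowed edges is contained in the union of two PMs of $H$.
\end{lemma}

\begin{proof}
Since it has an allowed edge, $H$ has a PM. Form $H'$ by taking one copy of each vertex covered by $F$ and two copies of every other vertex, where copies are adjacent if their originals are. It suffices to find a PM of $H'$. Indeed, its edges, read in $H$ and added to $F$, form a bipartite multigraph in which every vertex has degree $2$. This is a disjoint union of even cycles (possibly of length $2$), and taking alternate edges splits it into two PMs of $H$.

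Write $X'$ for the set of all copies of vertices in $X$. We have $|A'|=|B'|$, and copies of the same vertex have the same neighbors. So by Hall's theorem we only need $|T'|\ge|S'|$ for every $S\subseteq A$ and $T=N(S)$. Let $d=|T|-|S|\ge0$, and let $f$ be the number of edges of $F$ between $T$ and $A\setminus S$. As $F$ covers exactly $f$ more vertices in $T$ than in $S$,
\[
|T'|-|S'|=2d-f .
\]
If $d=0$, then every PM matches $S$ onto $T$. No allowed edge then joins $T$ to $A\setminus S$, so $f=0$. If $d\ge1$, then $P$ matches at least $|S|-1$ vertices of $T$ into $S$, so $f\le d+1\le 2d$.
\end{proof}

\subsection{Approximation Algorithms}

The algorithm for Theorem~\ref{th:window} is as follows.

\framed{\textbf{Algorithm 1.}
\begin{enumerate}
\item For each allowed edge $e$ of $G$, compute a minimum weight PM $M^e$ among those containing $e$. If one of them has weight in $[t,3t]$, return it.
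\item Let $M_1,\dots,M_s$ be those $M^e$ of weight less than $t$. List the edges of $M_1$, then those of $M_2$, and so on, skipping repetitions. Let $H$ be the graph on all vertices of $G$ whose edges are the ones currently in the list.
\item Compute a maximum weight PM $Q$ of $H$. If $w(Q)\le 3t$, return $Q$. Otherwise delete the last edge of the list and repeat this step.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{th:window}]
The algorithm solves $O(|E(G)|)$ weighted matching problems, so it takes polynomial time. Suppose that Step~1 returns nothing. It is enough to show that $H$ always has a PM of weight at least $t$.

Let $M^*$ be a PM of $G$ with weight in $[t,3t]$. Each $e\in M^*$ has $w(M^e)\le w(M^*)\le 3t$, and hence $w(M^e)<t$ because Step~1 returned nothing. So initially $H$ contains $M^*$.

Now suppose that $w(Q)>3t$ and the last edge $e$ is about to be deleted. Let $M_i$ be the matching that put $e$ in the list. Then $H$ is contained in $M_1\cup\dots\cup M_i$, and $M_1,\dots,M_{i-1}$ are PMs of $H-e$. So all edges of $F=Q\setminus M_i$ are allowed in $H-e$, and
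\[
w(F)\ge w(Q)-w(M_i)>2t .
\]
In particular $F$ is nonempty. By Lemma~\ref{lem:cover} with $P=Q\setminus\{e\}$, two PMs of $H-e$ cover $F$. Weights are nonnegative, so one of the two has weight more than $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Give red edges weight $1$ and blue edges weight $0$, and apply Theorem~\ref{th:window} with $t=k/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Apply Theorem~\ref{th:window} with $t=W/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onesided}]
We may assume $k\le|E(G)|$. With weight $1$ on red edges and $0$ on blue edges, run Algorithm~1 for $t=j/3$, $j=0,\dots,k$, abandoning a run if $H$ has no PM. Among the outputs with at most $k$ red edges, return one with the most, and report infeasibility if there is none. If the optimum is $k^*$, then by Theorem~\ref{th:window} the run with $j=k^*$ outputs a PM with between $k^*/3$ and $k^*$ red edges.
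\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}

The intervals $[0.5k,1.5k]$ of~\cite{ElM} and $[k/3,k]$ of~\cite{DEW} turn out to have a common source. A PM that is too heavy is covered by three PMs, of which one is light and the other two survive the next deletion. Two small examples show where this argument stops.

First, the deletion step needs the factor $3$. In $K_{3,3}$, give weight $1$ to the edges of one PM and weight $0$ to the others. Every edge lies in a PM of weight at most $1$, so for $t$ slightly above $1$ the list can contain the whole graph. Yet the weights of PMs are exactly $0$, $1$ and $3$. Does forcing several edges in Step~1 lead to an equally short proof for a narrower interval?

Second, Lemma~\ref{lem:cover} needs bipartiteness. In the complete graph on $\{1,2,3,4\}$, replace the edges $12$ and $13$ by paths $1aa'2$ and $1bb'3$. The matching $\{14,a'2,b'3\}$ misses only two vertices, and its edges are allowed. No PM contains two of them, since they force vertex $1$ to be matched to $4$, $a$ and $b$ respectively. Does the lemma hold in general graphs, for matchings missing at most two vertices, with some constant number $c$ of PMs in place of two? If so, our proof would give Theorem~\ref{th:window} for general graphs with the interval $[t,(c+1)t]$.

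\end{document}
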